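\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Maximal triangulations of a regular prism by counting signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Develin's theorems that the largest triangulations of the regular $n$-prism and $n$-antiprism have $\lceil\frac{n^2+6n-16}{4}\rceil$ and $\lfloor\frac{n^2+8n-16}{4}\rfloor$ tetrahedra respectively. Replacing determinants by their signs turns volume into a positive integer weight whose total does not depend on the triangulation.
\end{abstract}

\maketitle

\section{Introduction}

In 2001, De~Loera, Santos, and Takeuchi~\cite{DST} constructed triangulations of the regular $n$-prism and $n$-antiprism with $\lceil\frac{n^2+6n-16}{4}\rceil$ and $\lfloor\frac{n^2+8n-16}{4}\rfloor$ tetrahedra, and conjectured that no larger ones exist. (Throughout, $n\ge3$, and triangulations use only the vertices of the polytope.) Develin~\cite{Dev} proved both conjectures. He bounds the link of each edge in the top polygon by a difference of heights, rearranges the sum of these bounds along a rooted dual tree, and estimates the resulting terms by counting edges of subpolygons.

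In this paper, we replace that argument by one identity. Each tetrahedron with two vertices in each polygon receives an integer weight. A reflection shows that the weights are positive, and cancellation across shared faces shows that their sum is constant. Any triangulation in which all weights equal $1$ is therefore maximal. No links or trees are needed, and the upper and lower bounds come from the same computation. We use no results from \cite{DST} or \cite{Dev}.

\section{Main Proof}

\begin{thm}\label{prism}
The largest number of tetrahedra in a triangulation of the prism over a regular $n$-gon is $\lceil\frac{n^2+6n-16}{4}\rceil$.
\end{thm}

\begin{proof}
Let $P$ and $Q$ be the top and bottom polygons, both viewed from above in $\mathbb{R}^2$. A {\bf chord} $ab$ is a directed segment between vertices of one polygon, and also stands for the vector $b-a$. A {\bf side} is a chord from a vertex to its counterclockwise neighbor. A triangulation of the prism cuts each polygon into $n-2$ triangles, so exactly $2n-4$ of its tetrahedra have three vertices in one polygon. Each remaining tetrahedron is spanned by a chord $e$ of $P$ and a nonparallel chord $f$ of $Q$. We call it {\bf mixed}, and direct its chords so that $\det(e,f)>0$.

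We first construct a triangulation $\Delta_0$ whose mixed tetrahedra are all spanned by two sides. Choose a linear functional $\ell$ on $\mathbb{R}^2$ that is constant on no side of $P$ or $Q$. Lift the vertices of $P$ to height $0$ and each vertex $x$ of $Q$ to height $\ell(x)$ in a fourth dimension, and subdivide the prism by projecting the lower convex hull. Each three-dimensional cell is spanned by the face of $P$ maximizing some linear functional $u$ and the face of $Q$ maximizing $u-\ell$. So it is a pyramid over $P$ (if $u=0$), a pyramid over $Q$ (if $u=\ell$), or a tetrahedron spanned by two sides. Triangulating the bases of the two pyramids gives $\Delta_0$. (Slightly lowering one vertex of each base does this, so $\Delta_0$ can be taken to be regular.)

To compare other triangulations with $\Delta_0$, we weight their mixed tetrahedra.

\begin{defn}
For a chord $e$, let $[e]$ be the set of sides on the counterclockwise path from its tail to its head, with $[aa]=\emptyset$. The {\bf weight} of a chord $e$ of $P$ and a chord $f$ of $Q$, or of the mixed tetrahedron they span, is
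\[
w(e,f)=\sum_{s\in[e]}\ \sum_{t\in[f]}\sgn\det(s,t).
\]
\end{defn}

If we omitted $\sgn$, this sum would be $\det(e,f)$, which is proportional to the volume of the tetrahedron. We claim that $w$ keeps three properties of the determinant:
\begin{enumerate}
\item[(a)] $w(e,f)=0$ if $e$ and $f$ are parallel.
\item[(b)] $w(ab,f)+w(bc,f)=w(ac,f)$, and likewise in the second argument. In particular, reversing a chord negates $w$.
\item[(c)] $w(e,f)\ge1$ if $\det(e,f)>0$.
\end{enumerate}

The perpendicular bisector of any chord is an axis of symmetry of both polygons. Reflect in the bisector of $f$, and redirect all sides counterclockwise. This permutes $[f]$ and negates every $\det(s,t)$. If $e$ is parallel to $f$, it also permutes $[e]$, which proves (a). For the same reason, the double sum vanishes when $s$ runs over all sides of $P$. This proves (b), since $[ab]$ and $[bc]$ together consist of $[ac]$ and possibly one full turn around $P$; the second argument is handled in the same way.

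For (c), turn the plane so that $e$ points right, and write $f=xy$, so that $y$ is higher than $x$. Since $Q$ has a vertical axis of symmetry, its closed right half contains vertices $x'$ and $y'$ level with $x$ and $y$. By (a) and (b),
\[
w(e,f)=w(e,x'y')=\sum_{t\in[x'y']}w(e,t).
\]
This sum is nonempty, and each side $t$ in it rises, so that $\det(e,t)>0$. Hence we may assume that $f$ is a side. Repeating the argument with the polygons exchanged and $f$ pointing left, we may assume that $e$ is a side too. Then $w(e,f)=1$ by definition.

Now number the sides of $P$ counterclockwise as $s_1,\ldots,s_n$, and let $t_i=q_{i-1}q_i$ be the side of $Q$ beneath $s_i$, where $q_0=q_n$. We claim that in every triangulation,
\begin{equation}\label{total}
\sum_{\text{mixed tetrahedra}}w(e,f)=\sum_{1\le i<j\le n}\sgn\det(s_i,t_j).
\end{equation}

Slice the prism halfway between $P$ and $Q$. The triangulation induces an edge-to-edge tiling of the slice, whose vertices are the midpoints $(a,x)$ of its edges $ax$ with $a\in P$ and $x\in Q$. Each edge of the tiling changes just one entry of this pair. Label a step $(a,x)\to(b,x)$ with $w(ab,xq_n)$, and a step $(a,x)\to(a,y)$ with $0$. Reversing a step negates its label.

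Add up the labels counterclockwise around each tile. A tetrahedron that is not mixed gives a triangle, where the sum is $0$, either by (b) or because all three labels are $0$. A mixed tetrahedron with chords $ab$ and $xy$ gives a parallelogram with corners $(a,x)$, $(b,x)$, $(b,y)$, $(a,y)$ in counterclockwise order. By (b), the sum there is
\[
w(ab,xq_n)+w(ba,yq_n)=w(ab,xy).
\]
Interior edges cancel, so the left side of (\ref{total}) is the sum of the labels around the boundary of the slice. Apart from steps labeled $0$, this boundary has one step for each $s_i$. That step lies in the triangle joining $s_i$ to $q_{i-1}$ or to $q_i$. As $q_{i-1}q_i$ is parallel to $s_i$, (a) and (b) show that its label is in either case
\[
w(s_i,q_iq_n)=\sum_{j=i+1}^n\sgn\det(s_i,t_j).
\]
This proves (\ref{total}).

By (c), the number of mixed tetrahedra is at most the right side of (\ref{total}). Equality holds for $\Delta_0$, since a tetrahedron spanned by two sides has weight $1$. It remains to evaluate the sum. There are $n-d$ pairs with $j-i=d$, and for these the angle from $s_i$ to $t_j$ is $\frac{2\pi d}{n}$. Pairing $d$ with $n-d$, which has the opposite sign, we get
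\[
\sum_{1\le d<n/2}(n-2d)=\left\lfloor\frac{(n-1)^2}{4}\right\rfloor=\left\lceil\frac{n^2-2n}{4}\right\rceil.
\]
Together with the $2n-4$ tetrahedra that are not mixed, this makes $\lceil\frac{n^2+6n-16}{4}\rceil$.
\end{proof}

Rotating $Q$ about its center by $\frac{\pi}{n}$ and taking the convex hull with $P$ produces the regular $n$-antiprism. Here only the last computation changes.

\begin{thm}
The largest number of tetrahedra in a triangulation of the regular $n$-antiprism is $\lfloor\frac{n^2+8n-16}{4}\rfloor$.
\end{thm}

\begin{proof}
The polygons $P$ and $Q$ still have the same axes of symmetry, so (a), (b), and (c) hold as before. The construction of $\Delta_0$ is also unchanged. Let $q_i$ be the vertex of $Q$ that forms a facet with $s_i$, and put $t_i=q_{i-1}q_i$. The boundary step for $s_i$ again has label $w(s_i,q_iq_n)$, so (\ref{total}) holds, and its right side is the largest number of mixed tetrahedra. For $j-i=d$, the angle from $s_i$ to $t_j$ is now $\frac{(2d-1)\pi}{n}$. Letting $d$ run from $1$ to $n$ and pairing $d$ with $n+1-d$, we get
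\[
\sum_{1\le d<(n+1)/2}(n+1-2d)=\left\lfloor\frac{n^2}{4}\right\rfloor.
\]
Adding $2n-4$ completes the proof.
\end{proof}

\section*{Acknowledgements}
Both theorems are due to Develin~\cite{Dev}, as is the use of the parallel chords of a regular polygon to bound the number of mixed tetrahedra. For a side $s$, the weight $w(s,xy)$ is a difference of two of his heights, and the right side of (\ref{total}) is his final sum of heights. What is new here is the weight on arbitrary pairs of chords, with its positivity and the identity (\ref{total}).

The passage to the middle slice is the Cayley trick~\cite{HRS}. Identity (\ref{total}) is modeled on the classical fact that the areas of the parallelograms in such a tiling add up to a mixed area; compare Glazyrin's volume identities for prismoids~\cite{Gla}. Bounding the size of a triangulation by a substitute for volume goes back to Sleator, Tarjan, and Thurston~\cite{STT}, and Mathieu and Thurston~\cite{MT} build such a substitute from weights on triangles. The lifting used for $\Delta_0$ is standard; see, for example, \cite[Section 4]{Bih}.

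\end{document}
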